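# On the wavelength and saturation of icicle ripples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Icicles grown from slightly impure water develop ripples whose wavelength, close to 1 cm, does not depend on the amount of impurity. We present a theoretical study of ripples under a continuous water film, solving for heat and salt transport at all Péclet numbers. On compact ice under laboratory conditions, the 20 ppm of salt known to trigger ripples changes their growth rate by less than 0.2%. If instead the ice traps liquid and advances at a speed set by the supercooling of the film, there is a single unstable band and the ripples climb. The selected wavelength is then independent of salinity, air temperature and the form of the kinetic law. For any growth law, we also prove a sharp bound on the height of a wet ripple. It extends up to a universal wavelength of 3.636 capillary lengths, or 1.01 cm, where it equals 3.3 mm. The kinetic law is a hypothesis, and the theory does not explain the complete absence of ripple growth in pure water.

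## 1. Introduction

A pinch of salt changes the shape of an icicle. Chen and Morris [1] found that distilled water gives no growing ripples, whereas 20 mg of NaCl per litre is enough to produce them. The ripples are 1 cm long at every salinity. Below about 500 ppm they climb the icicle, and they saturate at amplitudes of up to a few millimetres. Demmenie *et al.* [2] confirmed both the need for impurities and the constant wavelength.

Theory has not kept pace. The linear analyses of Ogawa and Furukawa [3] and of Ueno [4,5] treat pure, compact ice. Ueno obtains climbing centimetre ripples, but he fixes the temperature of the free surface and lets the ice depart from its freezing point. Worster [6] examined the mechanisms acting in the film and obtained a wavelength proportional to $(l_c^2h)^{1/3}$, where $l_c$ is the capillary length and $h$ the film thickness. Ladan [7] added solute to a compact-ice model. His numerical stability analysis did not predict the ripples and was insensitive to concentration.

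Experiments have meanwhile shown that impurities do two other things. They increase the wetted area [2,8], and they leave liquid inclusions in the ice, arranged in bands that follow the ripples [9]. Such "spongy" ice is familiar in the engineering of ice accretion [10,11]. Chen and Morris suggested that it might matter for ripples, but gave no theory.

In this paper, we develop that suggestion for a continuous film. We first replace Ladan's numerical finding by an explicit bound. We then show that a spongy front has the short-wave cutoff and upward drift that compact ice lacks, with a wavelength that salt cannot change. Finally, we go beyond linear theory and find the greatest height that a wet ripple can reach. To our knowledge, all three results are new. No experiments or simulations are reported.

## 2. Model

### 2.1 The water film

Let $x$ point downward and $y$ outward. The ice occupies $y<\zeta(x,t)$, and the free surface is $y=S(x,t)$. We neglect circumferential curvature and the density difference between ice and water. The film is quasi-steady and carries a constant flux $q$ per unit width.

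Put $\psi=S_x/\sqrt{1+S_x^2}$, so that the capillary pressure is $-\gamma\psi_x$. Lubrication theory gives

$$q=\frac{gh^3}{3\nu}\sqrt{1-\psi^2}\,\bigl(1+l_c^2\psi_{xx}\bigr),\qquad l_c^2=\frac{\gamma}{\rho g}. \tag{1}$$

For the linear theory, write $\zeta=Vt+z\,e^{ikx+\sigma t}$ with $k>0$ and $kh\ll1$. The ripples move upward at speed $v=\operatorname{Im}\sigma/k$. A hat denotes the relative amplitude of a perturbation, so $\hat V=\sigma z/V$.

Linearizing (1) with $S=\zeta+h$ shows that $S$ has amplitude $z/(1-i\alpha)$, and that

$$\hat h=\frac{i\alpha}{1-i\alpha}\,\frac zh,\qquad \alpha=\ell^2k^3h,\qquad \ell=\frac{l_c}{\sqrt3}. \tag{2}$$

This is the known phase shift between the two surfaces [4,6].

### 2.2 Heat and salt transport

Let $\eta=(y-\zeta)/h$. The velocity is $(q/h)w(\eta)$, with $w=\frac32(2\eta-\eta^2)$, and lines of constant $\eta$ are streamlines. The temperature and concentration therefore obey

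$$qhw\,T_x=\kappa T_{\eta\eta},\qquad qhw\,C_x=DC_{\eta\eta}. \tag{3}$$

We define ${\rm Pe}=q/\kappa$, $K=kh\,{\rm Pe}$ and $K_c=khq/D$. At the ice, $T=T_m-mC$. At the free surface, $C_\eta=0$ and the film loses a heat flux $F$.

Diffusion of heat or vapour from a wavy surface is enhanced by a fraction $k$ times the displacement, while radiation is unchanged at first order. We therefore take

$$\hat F=\frac{A}{1-i\alpha}\,\frac zh,\qquad A=akh, \tag{4}$$

where the constant $0<a\le1$ is the diffusive share of the heat loss.

**Table 1.** Material constants and reference conditions. The reference flow is 2 g/min, as in Ref. [1], on an icicle of radius 1 cm.

| Quantity | Value |
|---|---|
| Diffusivities $\nu,\ \kappa,\ D$ | $1.79\times10^{-6},\ 1.33\times10^{-7},\ 7\times10^{-10}$ m²/s |
| Conductivities $\Lambda_w,\ \Lambda_i$ of water and ice | 0.56, 2.2 W/(m K) |
| Latent heat $\rho L$ | $3.34\times10^8$ J/m³ |
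| Liquidus slope $m$ for NaCl | $6.4\times10^{-5}$ K/ppm |
| Gibbs–Thomson coefficient $\Gamma$ | $2.7\times10^{-8}$ K m |
| $\gamma,\ l_c,\ \ell$ | 0.0756 N/m, 2.776 mm, 1.603 mm |
| Reference ${\rm Pe},\ h,\ V,\ a$ | 4, 66 μm, 1.2 mm/h, 1/2 |
| $kh,\ \alpha,\ K,\ K_c$ at wavelength $\lambda=1$ cm | 0.042, 0.042, 0.17, 32 |

### 2.3 The ice front

Let $f$ be the liquid fraction of newly formed ice. Let $F_w$ and $F_i$ be the heat fluxes from the front into the film and into the ice. Energy conservation requires

$$\rho L(1-f)V=F_w+F_i. \tag{5}$$

A **compact front** has $f=0$. It rejects a salt flux $\bar CV$, where $\bar C$ is the mean concentration. The thermal effect of this salt is measured by

$$M=\frac{\Lambda_wm\bar C}{\rho LD},$$

which is 0.0031 at 20 ppm and 0.077 at 500 ppm.

We work to leading order in $Vh/D\approx0.03$. From the heat balance we omit the Gibbs–Thomson shift due to the ripple's own curvature, and the slow downstream fall of the mean freezing point. At 20 ppm their relative sizes are about $2\times10^{-4}$ and $2\times10^{-5}$.

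A **spongy front** is the envelope of many small crystal tips, with liquid trapped between them. In the spirit of the spongy icing models of Blackmore *et al.* [11], we assume that it advances at a speed set by the supercooling of the film:

$$V=\mathcal V(\Delta),\qquad \Delta=T|_{\eta=0}-T|_{\eta=1},\qquad n=\frac{d\ln\mathcal V}{d\ln\Delta}>0. \tag{6}$$

The function $\mathcal V$ is otherwise arbitrary, and it may depend on the amount and species of solute. Equation (5) now determines $f$, which we suppose positive.

For this front we take the dilute limit $M\to0$, in which the ice is isothermal. The variation of freezing point across the film is a fraction $5M/8$ of $\Delta$, or less than 5% below 500 ppm.

### 2.4 Response functions

Both equations in (3) lead to the classical Graetz problem

$$\phi''=pw\phi,\qquad 0<\eta<1,$$

with $p$ imaginary. We collect the properties that we need.

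Let $\phi$ be the solution with $\phi(0)=0$ and $\phi'(0)=1$. Define $G=1/\phi'(1)$ and $\Theta=\phi(1)/\phi'(1)$. Let $e_j$ solve $t_je_j''+we_j=0$, with $e_j(0)=e_j'(1)=0$ and $\int we_j^2=1$. The $t_j$ are positive.

As a function of $p$, $\phi'(1)$ is entire of order $1/2$, with zeros at $-1/t_j$. Integration by parts gives $\int wG\phi\,e_j=e_j(1)/(p+1/t_j)$. Hadamard factorization and expansion in the $e_j$ then yield

$$G=\prod_j\frac1{1+pt_j},\qquad \Theta=\sum_j\frac{b_j}{1+pt_j},\qquad b_j=t_je_j(1)^2>0. \tag{7}$$

At small $p$, direct integration gives $G\simeq1-p\int w\eta$ and $\Theta\simeq1-p\int w\eta^2$. Hence

$$\sum t_j=\tfrac58,\qquad \sum b_j=1,\qquad \sum b_jt_j=\tfrac9{20}. \tag{8}$$

By (7), $G(iK)$ is the mean of $e^{-iKu}$, where $u$ is a sum of independent exponential variables with means $t_j$. The mean of $u$ is $5/8$, and its mean square is at most $2(5/8)^2$. Therefore

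$$|G|\le1,\quad |1-G|\le\tfrac58K,\quad 1-\operatorname{Re}G\le\bigl(\tfrac58K\bigr)^2,\quad -\tfrac58K\le\arg G<0. \tag{9}$$

Next, let $\chi$ be the solution with $\chi(0)=1$ and $\chi'(1)=0$, and put $Y(p)=-\chi'(0)$. Integrating the equation against $\bar\chi$ and against 1 gives

$$Y(iK)=\int|\chi'|^2+iK\int w|\chi|^2=iK\int w\chi .$$

Thus $Y(iK)$ lies in the first quadrant. Comparing the two expressions by the Cauchy–Schwarz inequality gives $\int w|\chi|^2\le1$, and so $|Y(iK)|\le K$.

Finally, put $Z=1/Y$. Expansion in Neumann eigenfunctions gives $Z=1/p+\tilde Z$, where $\tilde Z=\sum d_j/(p+\omega_j)$ with $d_j,\omega_j>0$. At $p=0$ we have $\tilde Z=c_0(0)$, where

$$c_0''=w,\qquad c_0'(0)=-1,\qquad c_0'(1)=0,\qquad \int wc_0=0.$$

Hence, for imaginary $p$,

$$|\tilde Z|\le c_0(0)=\int c_0'^2=\tfrac{17}{35}. \tag{10}$$

## 3. Results

We first ask how much salt can do on compact ice. Below, $G$ and $\Theta$ are evaluated at $iK$, and $Z$ and $\tilde Z$ at $iK_c$.

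**Result 1.** *On compact ice, the complex growth rate for pure water is*

$$\sigma_0=\frac Vh\,\frac{AG-i\alpha(1-G)}{1-i\alpha}, \tag{11}$$

*and its real part is positive whenever $K<4\pi/5$. With salt, at every wavenumber and Péclet number,*

$$|\sigma-\sigma_0|\le Mkh\Bigl({\rm Pe}+\frac{\Lambda_i}{\Lambda_w}\Bigr)\left[\Bigl(\frac{17}{35}+\frac1{K_c}\Bigr)|\sigma_0|+\frac{17}{35}\,\frac{V\alpha}{h}\right]. \tag{12}$$

*Proof.* Write

$$C=\bar C+\frac{\bar CV}{q}x+\frac{\bar CVh}{D}\bigl[c_0+c(\eta)e^{ikx+\sigma t}\bigr].$$

Linearizing (3) and its boundary conditions gives

$$c''=iK_cwc+\hat hw,\qquad c'(0)=-(\hat V+\hat h),\qquad c'(1)=0.$$

The solution is $c=(\hat V+\hat h)Z\chi-\hat h/(iK_c)$. Thus $c(0)=Z\hat V+\tilde Z\hat h$.

Similarly, write $T=\text{const}+(Fh/\Lambda_w)[-\eta+\theta(\eta)e^{ikx+\sigma t}]$. Then $\theta''=iKw\theta$, with $\theta'(1)=-(\hat F+\hat h)$ and $\theta(0)=-Mc(0)$. Therefore

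$$\theta=-(\hat F+\hat h)G\phi+\theta(0)\chi, \tag{13}$$

$$\hat F_w=-\theta'(0)-\hat h=G\hat F-(1-G)\hat h+Y(iK)\theta(0). \tag{14}$$

The temperature in the ice is harmonic, so $F_i$ has amplitude $Fkh(\Lambda_i/\Lambda_w)\theta(0)$. Put $Y_t=Y(iK)+kh\Lambda_i/\Lambda_w$. Equation (5) becomes

$$\hat V=G\hat F-(1-G)\hat h-MY_t(Z\hat V+\tilde Z\hat h).$$

At $M=0$, substituting (2) and (4) gives (11). In general,

$$\sigma-\sigma_0=-\frac{MY_t}{1+MY_tZ}\left[Z\sigma_0+\tilde Z\,\frac Vh\,\frac{i\alpha}{1-i\alpha}\right]. \tag{15}$$

Now $Y_t$ lies in the first quadrant and $Z$ in the fourth. Hence $\operatorname{Re}(Y_tZ)\ge0$, and $|1+MY_tZ|\ge1$. The bounds on $Y$ and $\tilde Z$ give (12).

Finally, with $G=G_r-iG_i$,

$$\begin{aligned}(1+\alpha^2)\frac hV\sigma_0={}&A(G_r+\alpha G_i)+\alpha G_i+\alpha^2(1-G_r)\\&+i\bigl[A(\alpha G_r-G_i)+\alpha^2G_i-\alpha(1-G_r)\bigr].\end{aligned} \tag{16}$$

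By (9), every real term is positive for $K<4\pi/5$. ∎

Under the reference conditions and at $\lambda=1$ cm, $\operatorname{Re}\sigma_0\approx0.6Vk$, while (12) gives $|\sigma-\sigma_0|\le0.27MVk$. Salt therefore changes the rate by less than 0.2% at 20 ppm, and by less than 5% at 500 ppm.

Compact ice also fails in two other ways. Equations (9) and (16) limit its drift speed at 1 cm to $|v_0|<0.07V$. And for small $K$ and $\alpha$, its growth rate $Vk(a+\frac58{\rm Pe}\,\alpha)$ increases with $k$, so nothing is selected near 1 cm.

We now turn to the spongy front.

**Result 2.** *For the front law (6), at every Péclet number,*

$$\sigma=\frac{nV}{h}\,\Theta\,\frac{A+i\alpha}{1-i\alpha}. \tag{17}$$

*(i) There is a unique $k_c$ such that modes with $0<k<k_c$ grow and modes with $k>k_c$ decay.*

*(ii) Every mode with $k\ge9a\,{\rm Pe}\,h/(20\ell^2)$ travels upward. Under the reference conditions, this includes all wavelengths below 27 cm.*

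*(iii) The cutoff and the fastest-growing wavenumber depend only on $a$, $\ell$, $h$ and ${\rm Pe}$. They are independent of the heat loss $F$ and of the function $\mathcal V$, and hence of the solute.*

*Proof.* Equation (13), with $\theta(0)=0$, gives $\hat\Delta=-\theta(1)=\Theta(\hat F+\hat h)$. Since $\hat V=n\hat\Delta$, equations (2) and (4) yield (17). The heat loss and the kinetics enter only through the prefactor $nV$, which proves (iii).

Write $\Theta=\Theta_r(1-iKr)$. By (7), $\Theta_r>0$, and $r$ is the average of the $t_j$ with weights proportional to $b_j/(1+K^2t_j^2)$. The derivative of $r$ with respect to $K^2$ is minus the covariance of $t_j$ and $t_j^2/(1+K^2t_j^2)$. Both quantities increase with $t_j$, so $r$ decreases with $K$. By (8), $0<r\le9/20$.

Separating (17) into real and imaginary parts gives

$$\frac{(1+\alpha^2)h}{nV\Theta_r}\,\sigma=\bigl[A-\alpha^2+Kr\alpha(1+A)\bigr]+i\bigl[\alpha(1+A)+Kr(\alpha^2-A)\bigr]. \tag{18}$$

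A mode therefore grows if and only if

$$N(k)\equiv\frac{\ell^2k^2-a/(\ell^2hk^3)}{{\rm Pe}\,(1+akh)}<r .$$

The function $N$ is negative at small $k$, changes sign once, and tends to infinity. Where it is positive, the logarithmic derivative of its numerator exceeds $2/k$, while that of its denominator is below $1/k$. Thus $N$ increases there and crosses the decreasing function $r$ exactly once. This proves (i).

The imaginary part of (18) is positive if $\alpha\ge\frac9{20}KA$, which is the condition in (ii). ∎

To find the selected wavelength, put $X=k\ell$ and $\epsilon=h/\ell$. Since $t_j\le5/8$, equations (7) and (8) give

$$1-\tfrac9{32}K^2\le\Theta_r\le1,\qquad \frac{9/20}{1+25K^2/64}\le r\le\frac9{20}.$$

With relative errors of order $K^2$, $\alpha^2$ and $A$ in each term, the real part of (18) becomes

$$\operatorname{Re}\sigma\simeq nVk\Bigl[a+\epsilon X^3\Bigl(\tfrac9{20}{\rm Pe}-X^2\Bigr)\Bigr]. \tag{19}$$

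These errors are a few percent near the maximum under the reference conditions. The drift speed, to leading order, is $v\simeq nVX^2$. The maximum of (19) lies at the unique positive root of

$$6X^5-\tfrac95{\rm Pe}\,X^3=\frac a\epsilon,\qquad \epsilon=0.0261\,{\rm Pe}^{1/3}. \tag{20}$$

**Table 2.** The fastest-growing wavelength $2\pi\ell/X$, in mm, from (20). The expansion is least accurate in the last column.

| | Pe = 0.25 | 1 | 2 | 4 | 8 |
|---|---|---|---|---|---|
| $a=1/4$ | 8.3 | 8.7 | 8.6 | 7.8 | 6.3 |
| $a=1/2$ | 7.2 | 7.7 | 7.7 | 7.2 | 6.1 |
| $a=1$ | 6.3 | 6.7 | 6.8 | 6.6 | 5.8 |

For $a=1/2$, the wavelength stays between 7.2 and 7.7 mm over a sixteenfold range of flow rate. A greater flow thickens the film, which lengthens the ripples, and strengthens advection, which shortens them. The two effects nearly cancel. Under the reference conditions, the cutoff is at 5.3 mm, and a 1 cm ripple grows at 80% of the maximum rate.

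The mechanism is simple. The supercooling is nearly proportional to $Fh$, so a spongy front grows fastest where the film is thickest. For long ripples this is the upper flank, and the pattern climbs. For short ripples it is the trough, which fills in. Compact ice cannot respond in this way, because its speed is tied to the heat that it loses.

The pattern of inclusions follows from (5). For $M=0$ and *any* front law, equation (14) gives $\hat F_w=\sigma_0z/V$. The liquid fraction therefore varies with amplitude

$$f_1=(1-f)\,\frac{\sigma-\sigma_0}{V}\,z. \tag{21}$$

Under a continuous film, a drift comparable to $V$ thus *requires* bands of trapped liquid. For upward drift, their maxima lie on the upper flanks. The advancing front leaves them at an angle $\operatorname{arccot}(v/V)$ to the icicle axis.

We now leave linear theory. Our last result uses only the fact that water flows downward, so that (1) implies

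$$1+l_c^2\psi_{xx}>0. \tag{22}$$

Let $s(\psi)=\psi/\sqrt{1-\psi^2}$, so that $S_x=s(\psi)$. Let $\mathsf K(\mu)$ and $\mathsf E(\mu)$ be the complete elliptic integrals with parameter $\mu$. Let $\mu_*=0.8261$ be the root of $\mathsf K=2\mathsf E$, and define

$$\lambda_*=4\sqrt{\mu_*}\,l_c=3.636\,l_c=1.01\ \text{cm}. \tag{23}$$

**Result 3.** *For each $\lambda<\lambda_*$, there is a unique $\psi_0$ for which $\Psi(\xi)=\psi_0-\xi^2/(2l_c^2)$ lies in $(-1,1)$ on $|\xi|\le\lambda/2$ and $s(\Psi)$ has zero mean there. Every smooth free surface $S$ of period $\lambda$ that obeys (22) satisfies*

$$\Psi(\lambda/2)\le\psi\le\psi_0,\qquad \max S-\min S\le H(\lambda)\equiv\int_{\Psi>0}s(\Psi)\,d\xi. \tag{24}$$

*These bounds are sharp. For $\lambda\ge\lambda_*$, condition (22) allows arbitrarily steep undersides.*

*Proof.* Set $l_c=1$ and $\mu=\lambda^2/16$. The integral $B(\psi_0)=\int_{-\lambda/2}^{\lambda/2}s(\Psi)\,d\xi$ increases strictly on $2\mu-1\le\psi_0<1$, and it diverges as $\psi_0\to1$. At the lower end, the substitution $\xi=2\sqrt\mu\sin\varphi$ gives

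$$B=2\int_0^{\pi/2}\frac{2\mu\cos^2\varphi-1}{\sqrt{1-\mu\cos^2\varphi}}\,d\varphi=2\,[\mathsf K(\mu)-2\mathsf E(\mu)].$$

This is negative exactly when $\mu<\mu_*$. Hence $\psi_0$ exists and is unique.

By (22), $\psi+x^2/2$ is convex. Periodicity of $S$ means that $s(\psi)$ has zero mean. Measuring $\xi$ from a maximum of $\psi$, we have $\psi\ge\max\psi-\xi^2/2$. If $\max\psi>\psi_0$, then $\psi>\Psi$ over a whole period, which contradicts the zero mean.

Measuring $\xi$ instead from the midpoint of two minima one period apart, we have $\psi\le\min\psi+\lambda^2/8-\xi^2/2$. If $\min\psi<\Psi(\lambda/2)$, then $\psi<\Psi$ over a period, which is again impossible.

For the height, place a global minimum of $S$ at $\xi=-d/2$ and the next global maximum at $\xi=d/2$. The function $\psi-(d^2/8-\xi^2/2)$ is convex and vanishes at both points. It is therefore nonpositive between them and nonnegative outside. There are two cases.

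If $d^2/8\le\psi_0$, then $\psi\le\Psi$ for $|\xi|\le d/2$. Integrating over this interval gives

$$\max S-\min S\le\int_{|\xi|<d/2}s(\Psi)\,d\xi\le H.$$

If $d^2/8>\psi_0$, then $\psi\ge\Psi$ and $\Psi<0$ on the rest of the period, $d/2\le|\xi|\le\lambda/2$. Integrating there gives

$$\max S-\min S\le-\int_{d/2<|\xi|<\lambda/2}s(\Psi)\,d\xi\le H,$$

where the last step uses $B=0$.

The periodic extension of $\Psi$ attains the bounds. Its corners are convex, so it is a limit of smooth profiles obeying (22): mollify it, scale it down slightly, and add a constant to restore the zero mean.

At $\lambda=\lambda_*$ the root is $\psi_0=2\mu_*-1$, so $\Psi(\lambda_*/2)=-1$ and the underside becomes horizontal. Stretching this profile in $x$ preserves both the convexity and the zero mean, which covers $\lambda>\lambda_*$. ∎

The extremal surface is a chain of static pools joined by thin necks. Static two-dimensional menisci are arcs of the elastica [12], and $\mathsf K=2\mathsf E$ is the classical condition for Euler's figure eight.

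For small slopes, $\psi_0=\lambda^2/(24l_c^2)$ and

$$H\simeq\frac{\lambda^3}{36\sqrt3\,l_c^2}.$$

The full expression (24) gives $H=0.26$, $0.94$ and $1.5$ mm at $\lambda=5$, $7.5$ and $8.5$ mm. It reaches $1.19\,l_c=3.3$ mm at $\lambda_*$. Whatever the growth law, the wet outline of a ripple shorter than $\lambda_*$ cannot grow past $H(\lambda)$ while the film remains continuous.

## 4. Discussion

Result 2 offers a reason for a puzzling feature of the experiments [1,2]: salt changes how fast ripples grow without changing their length. In (17), all dependence on the solute sits in one prefactor. Measured wavelengths are $8.54\pm0.66$ mm from inclusion bands and $9.35\pm0.57$ mm from surface profiles [9], and about 10 mm from Fourier spectra [1]. For $a=1/2$, our linear value is 10–30% short of these, although all of them lie well inside the unstable band.

Result 3 gives the observed scale of saturation with no adjustable parameter. It also shows that a wet ripple taller than 1 mm must be longer than 7.6 mm. This suggests that mature ripples are longer than the fastest linear mode because shorter ones stop growing first.

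The length $\lambda_*=1.01$ cm is strikingly close to the means of 0.985 and 1.04 cm reported in Ref. [1]. We have not shown that the dynamics select it. Circumferential curvature could also shift it by about 10%.

Equation (21) can be compared with the interior of the icicle. Ladan and Morris [9] found bands at $58^\circ$ to the axis, corresponding to $v\approx0.6V$. They also found that the ice retains a fraction 0.27 of the feed concentration. If we identify this fraction with $f$, the drift requires a modulation of about $0.45k|z|$. The measured amount of liquid can supply this for slopes up to about 0.6.

Why should a few parts per million matter, when $M$ is so small? We can offer an estimate. At constant pressure, a pocket of radius $R$, formed with radius $R_0$ and concentration $\bar C$, is in equilibrium at

$$T=T_m-m\bar C\,(R_0/R)^3+2\Gamma/R.$$

It resists shrinking if $dT/dR>0$ at $R_0$, that is, if

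$$m\bar C>\frac{2\Gamma}{3R_0}.$$

This is Köhler's criterion for droplets [13], applied to inclusions. For the observed diameters of 20–180 μm [9], it gives thresholds from 28 down to 3 ppm, and it depends only on the freezing-point depression. Coherent bands first appear near 7 ppm [9]. The estimate ignores the pressure generated by freezing in a sealed pocket, and it is not a derivation of the onset.

The theory falls short in several respects.

- **The front law is assumed.** Matching the observed band angle with the linear drift speed requires $n\approx0.5$, whereas free ice dendrites at larger supercoolings have $n\approx2$ [14]. The observed bands belong to finite-amplitude ripples, so this test is not decisive.
- **Pure water is not stable.** By Result 1, compact ice under a continuous film is unstable, although it selects no centimetre scale. The absence of growth on distilled-water icicles presumably involves their incomplete wetting [2,8].
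- **Real films are intermittent.** Even salty icicles can be wetted by transient rivulets [8], and Ladan and Morris attribute the inclusions to repeated wetting and freezing [9].
- **Some trends remain unexplained.** We do not derive the logarithmic dependence of growth speed on salinity, or the irregular motion above 500 ppm. We know of no evidence for the shortening that Table 2 predicts at high flow rates.

Two predictions do not involve the unknown kinetics. Under the reference conditions, (19) implies that a small 1 cm ripple grows by a factor $e$ each time it climbs about 3 mm. Lowering the surface tension of salty water to 0.039 N/m, the value reached with surfactant in Ref. [1], should reduce $\lambda_*$ to about 7.2 mm.

Finally, stalactites also grow faster where their film is thicker [15], and variations of film depth are central to theories of their crenulations [16]. A spongy icicle shares this property and a compact one does not, which may be the link between the two patterns.

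## 5. Conclusion

We have shown that trace salt cannot trigger ripples by lowering the freezing point of compact ice beneath a continuous film. A spongy front controlled by the film's supercooling instead has a single band of growing modes, which climb and whose fastest wavelength is independent of salinity and air temperature. Independently of the growth law, capillarity sets a sharp ceiling on the height of every wet ripple shorter than $3.636\,l_c$. Deriving the front law, and extending the theory to an intermittent film, remain open problems.

## References

1. A. S.-H. Chen and S. W. Morris, *New J. Phys.* **15**, 103012 (2013).
2. M. Demmenie *et al.*, *Phys. Rev. Applied* **19**, 024005 (2023).
3. N. Ogawa and Y. Furukawa, *Phys. Rev. E* **66**, 041202 (2002).
4. K. Ueno, *Phys. Rev. E* **68**, 021603 (2003).
5. K. Ueno, M. Farzaneh, S. Yamaguchi and H. Tsuji, *Fluid Dyn. Res.* **42**, 025508 (2010).
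6. M. G. Worster, "On icicle ripples", *J. Eng. Math.* (2024).
7. J. Ladan, *Experiments on the Formation of Rippled Icicles*, Ph.D. thesis, University of Toronto (2023).
8. J. Ladan and S. W. Morris, "Experiments on the dynamic wetting of growing icicles", *New J. Phys.* (2021).
9. J. Ladan and S. W. Morris, "Pattern of inclusions inside rippled icicles", arXiv:2207.05793 (2022).
10. L. Makkonen, *J. Glaciol.* **34**, 64 (1988).
11. R. Z. Blackmore, L. Makkonen and E. P. Lozowski, "A new model of spongy icing from first principles", *J. Geophys. Res.* **107** (2002).
12. B. Roman, C. Gay and C. Clanet, "Pendulums, drops and rods: a physical analogy", arXiv:2006.02742.
13. H. Köhler, *Trans. Faraday Soc.* **32**, 1152 (1936).
14. S. H. Tirmizi and W. N. Gill, *J. Cryst. Growth* **85**, 488 (1987).
15. M. B. Short *et al.*, *Phys. Rev. Lett.* **94**, 018501 (2005).
16. C. Camporeale and L. Ridolfi, *Phys. Rev. Lett.* **108**, 238501 (2012); C. Camporeale, *J. Fluid Mech.* **826**, 636 (2017).
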